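\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}

\begin{document}

\title{Minimal models of infinitesimal foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an infinitesimal structure makes it possible to run the minimal model program for a foliation in positive characteristic, whether or not its leaves are algebraic. For log canonical infinitesimal foliations of any rank on $\QQ$-factorial klt surfaces, and on such threefolds in characteristic $p>5$, we prove the cone, contraction, flip and base point free theorems, and the existence of Mori fibre spaces. We prove that minimal models exist on surfaces, and on smooth threefolds when the foliation has simple singularities.
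\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The purpose of this paper is to develop the birational geometry of the \emph{infinitesimal foliations} of To\"en and Vezzosi \cite{TV}. Their formal theory is now well understood. They are dual to partition Lie algebroids \cite{Fu}, they are formally integrable \cite{BMN}, and they have an underlying derived foliation \cite{An}. We ask here what the infinitesimal structure implies globally, on a projective variety of characteristic $p>0$. Our answer is that it restores Mori theory.

Over the complex numbers, the minimal model program (MMP) for the canonical class $K_\F$ of a foliation is due to Brunella, Mendes and McQuillan on surfaces (see \cite{Mc}). On threefolds it is due to McQuillan, Cascini, Spicer and Svaldi (see \cite{CS1,CS2,SS}). In characteristic $p$ the program fails for $p$-closed foliations. Bernasconi \cite{Be} found such foliations, with canonical singularities and on surfaces with rational double points, for which the cone theorem, the base point free theorem and the existence of Mori fibre spaces are all false. He asked whether the MMP holds, on surfaces, for foliations of infinite height \cite[Rem. 1.4]{Be}. The closest positive result we know is McQuillan's cone theorem for formal groupoids of rank one, quoted in the same remark.

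We answer this question positively, infinite height being understood in the sense of Ekedahl \cite{Ek} outside a subset of codimension two, and we also treat threefolds. Let $\F$ be a log canonical infinitesimal foliation on a $\QQ$-factorial klt projective variety $X$, with $\dim X=2$, or $\dim X=3$ and $p>5$. Then the $K_\F$-negative extremal rays are spanned by rational curves tangent to $\F$, they can be contracted, and their flips exist. The base point free theorem holds, the section ring of $K_\F+A$ is finitely generated for $A$ ample, and $X$ is birational to a $K_\F$-Mori fibre space if $K_\F$ is not pseudo-effective (Theorem \ref{tmmp}). If $K_\F$ is pseudo-effective, the program ends with a model on which $K_\F$ is nef, provided that $X$ is a surface, or that $X$ is a smooth threefold and $\F$ has simple singularities (Theorem \ref{tmin}). Both ranks are allowed in this last statement. For regular foliations on smooth varieties we get the cone theorem in every dimension, rank and characteristic (Corollary \ref{ccone}).

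The first section studies the quotients $Y_n$ of $X$ by the Frobenius kernels of the formal groupoid of $\F$. Their canonical classes pull back to $K_X+(p^n-1)K_\F$, and we show that log canonicity, which is a condition on the tangent sheaf alone, forces \emph{all} of them to be klt. The case $n=1$ is due to Posva \cite{Po}. In \S 2 we realize each step of the MMP of $\F$ as a step of the ordinary MMP of $Y_n$, for $n$ large. The use of such quotients to produce rational curves goes back to Ekedahl and Miyaoka \cite{Ek,Mi}. For fibrations, the idea that Frobenius base changes reflect the positivity of $K_\F$ was used by Benozzo \cite{Bz}.

Termination does not follow in this way, because $n$ depends on the step and the singularities of the $Y_n$ are unbounded. It is the subject of \S 3 and \S 4. We show that a flipped curve determines, in the limit $n\to\infty$, a valuation on a formal invariant surface through a singular point of $\F$. Adjunction on the $Y_n$ makes its numerical invariants discrete, and a concavity argument concludes. This is in the spirit of Shokurov's difficulty and of special termination. We do not prove termination for arbitrary log canonical singularities on threefolds, and the last section says what is missing.

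\section{Frobenius quotients}

We work over an algebraically closed field $k$ of characteristic $p>0$. Varieties are normal, and divisors have rational coefficients unless they are called Weil or Cartier. An open subset is \emph{big} if its complement has codimension at least two. We use the terminology of \cite{KM}, and $\NN$ contains $0$.

\subsection{The tower of an infinitesimal foliation}

Let $X$ be a variety of dimension $d$, with function field $K$.

\begin{df}\label{dfol}
An \emph{infinitesimal foliation} of rank $r$ on $X$ is a smooth infinitesimal derived foliation $\F$ on a smooth big open subset $U\subset X$, such that $\LL_\F$ has rank $r$ and $\Omega^1_U\to\LL_\F$ is surjective. We identify two of them if they agree on a big open subset. The \emph{canonical class} $K_\F$ is the Weil divisor class of $\det\LL_\F$.
\end{df}

By \cite[Cor. 4.2]{TV}, to give $\F$ is to give a closed formal subgroupoid $G$ of the completion of $U\times U$ along the diagonal, formally smooth of relative dimension $r$ over $U$. The reader can take this as the definition. If $X\dashrightarrow X'$ is a birational map whose inverse contracts no divisor, then $\F$ induces an infinitesimal foliation on $X'$.

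\begin{lem}\label{ltower}
There are subfields $K=K_0\supset K_1\supset\cdots$, with $K_n\supset K^{p^n}$, such that the varieties $Y_n:=(|X|,\OO_X\cap K_n)$ have the following property. At each closed point $x\in U$ there are formal coordinates in which, for all $n$,
$$\hO_{Y_n,x}=k[[x_1^{p^n},\dots,x_r^{p^n},x_{r+1},\dots,x_d]].$$
\end{lem}

\textit{Proof.} Let $\widehat U$ be the completion at $x$, and let $T\subset\widehat U$ be a smooth formal subscheme of dimension $d-r$ transverse to $\F$. The target morphism, restricted to the arrows of $G$ with source in $T$, is an isomorphism onto $\widehat U$, because it is so on tangent spaces. Thus every point of $\widehat U$ is equivalent to exactly one point of $T$. This defines a retraction $\widehat U\to T$ such that $G$ restricts to $\widehat U\times_T\widehat U$. Choose coordinates in which the retraction is $(x_{r+1},\dots,x_d)$.

Consider the sheaf of functions on $U$ whose two pull-backs agree on $G\cap(U\times_{U^{(p^n)}}U)$. It is the kernel of a morphism of coherent $\OO_U^{p^n}$-modules, so its formation commutes with completion. Its completed stalks are therefore the displayed rings. We take for $K_n$ its field of fractions.
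\hfill $\Box$ \\

This tower is a foliation of infinite height in the sense of \cite{Ek}, and it is all that we use from now on. The local description gives $K_n^p\subset K_{n+1}$ and $K_1^{p^n}\subset K_{n+1}$. It also shows that, over $U$, the $p^n$-th powers of a $p$-basis of $\OO_X$ over $\OO_{Y_1}$ form a $p$-basis of $\OO_{Y_n}$ over $\OO_{Y_{n+1}}$.

The morphism $\pi_n:X\to Y_n$ is finite, and a power of Frobenius factors through it. So $\pi_n^*$ is a bijection on divisors, which preserves and reflects $\QQ$-linear equivalence and the properties of being $\QQ$-Cartier, ample, nef, big or semi-ample. It identifies the cones of curves, and contractions correspond by Stein factorization. The same applies to every projective model of $K$, and every projective model of $K_n$ arises from its normalization in $K$. In particular, flips of $X$ and of $Y_n$ correspond to each other.

For a curve $C\subset X$, let $\delta_n(C)$ be the degree of $C\to\pi_n(C)$. We have $\delta_{n+1}(C)\leq p\,\delta_n(C)$, and so $\delta_n(C)\leq p^n$.

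\begin{df}
The curve $C$ is \emph{tangent} to $\F$ if there is an integer $a$ such that $\delta_n(C)\geq p^{n-a}$ for all $n$.
\end{df}

Suppose that such a curve passes through $x\in U$. On each of its branches the coordinates $x_{r+1},\dots,x_d$ are $p^{n-a}$-th powers for all $n$, hence vanish. So $C$ lies in the formal leaf through $x$.

\subsection{Log discrepancies}

Let $L\supset L'\supset L^p$ be function fields over $k$. We put $\omega_{L/L'}=\det\Omega^1_{L/L'}$ and $\omega_L=\omega_{L/L^p}$. For a tuple $z=(z_1,\dots,z_e)$, we write $\dlog z$ for $\dlog z_1\wedge\dots\wedge\dlog z_e$.

Let $v$ be a divisorial valuation of $L$, that is, a positive multiple of $\ord_E$ for a prime divisor $E$ on a model of $L$. A $p$-basis $z$ of $L/L'$ is \emph{adapted} to $v$ if
$$v\Big(\sum c_\alpha z^\alpha\Big)=\min v(c_\alpha z^\alpha)\qquad(c_\alpha\in L',\ 0\leq\alpha_i<p).$$
The valuation ring of $L$ is finite over that of $L'$. So we obtain an adapted $p$-basis by lifting a $p$-basis of the residue extension, and adding a uniformizer if the extension is ramified. We define $v$ on $\omega_{L/L'}$ by $v(f\dlog z)=v(f)$. The derivations $z_i\partial/\partial z_i$ do not decrease $v$, so
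\begin{equation}\label{edlog}
v(\dlog f_1\wedge\dots\wedge\dlog f_e)\geq0\qquad\text{for all }f_i\in L^\times.
\end{equation}
In particular the definition does not depend on $z$.

The log discrepancy of a pair $(Y,\Theta)$ is $A_{Y,\Theta}(v)=v(\sigma)/N$, where $N(K_Y+\Theta)$ is Cartier and $\sigma\in\omega_{k(Y)}^{\otimes N}$ generates it at the centre of $v$. It is homogeneous in $v$, and we evaluate it on valuations of $K$ by restriction. If $\Delta\geq 0$ and $K_\F+\Delta$ is $\QQ$-Cartier, we define $A_{\F,\Delta}(v)$ by the same formula, using the generic fibre $\omega_{K/K_1}$ of $\det\LL_\F$.

\begin{df}
The pair $(\F,\Delta)$ is \emph{log canonical} if $A_{\F,\Delta}(v)\geq0$ for every divisorial valuation $v$ of $K$ with a centre on $X$.
\end{df}

We have $A_{\F,\Delta}(\ord_E)=a(E,\F,\Delta)+\epsilon(E)$, where $a$ is the discrepancy, and $\epsilon(E)$ is $0$ if $E$ is invariant under the tangent sheaf of $\F$ and $1$ otherwise. So this is the usual notion \cite{Be,Po}. It only involves $K_1$, but it controls the whole tower.

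\begin{prop}\label{pdisc}
Let $(Y_m,\Theta_m)$ be a pair, and assume that $K_\F+\Delta$ is $\QQ$-Cartier. For $n\geq m$, define $\Theta_n$ by $\pi_n^*\Theta_n=\pi_m^*\Theta_m+(p^n-p^m)\Delta$. Then
\begin{align*}
\pi_n^*(K_{Y_n}+\Theta_n)&=\pi_m^*(K_{Y_m}+\Theta_m)+(p^n-p^m)(K_\F+\Delta),\\
A_{Y_n,\Theta_n}(v)&\geq A_{Y_m,\Theta_m}(v)+(p^n-p^m)A_{\F,\Delta}(v).
\end{align*}
In particular, if $(Y_m,\Theta_m)$ is klt and $(\F,\Delta)$ is log canonical, then $(Y_n,\Theta_n)$ is klt for all $n\geq m$.
\end{prop}

\textit{Proof.} We may assume that $n=m+1$. Put $L=K_m$ and $L'=K_{m+1}$. Let $z$ be a $p$-basis of $L/L'$, and $y$ a $p$-basis of $L'/L^p$. The determinant of the exact sequence
$$0\to L\otimes_{L^p}\Omega^1_{L^p/L'^p}\to L\otimes_{L'}\Omega^1_{L'/k}\to\Omega^1_{L/k}\to\Omega^1_{L/L'}\to0$$
is a canonical isomorphism $\omega_L\otimes\omega_{L/L'}^{\otimes(p-1)}\simeq L\otimes_{L'}\omega_{L'}$, given by
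$$(\dlog z\wedge\dlog y)\otimes(\dlog z)^{\otimes(p-1)}\longmapsto\dlog z^p\wedge\dlog y.$$
If $z$ and $y$ are adapted to $v$, then so are the $p$-bases $(z,y)$ of $L/L^p$ and $(z^p,y)$ of $L'/L'^p$. Hence this isomorphism preserves $v$.

Next, the $p^m$-th power map sends $K$ to $L$ and $K_1$ to $L'$. It induces an isomorphism
$$\omega_{K/K_1}^{\otimes p^m}\simeq K\otimes_L\omega_{L/L'},\qquad(\dlog f)^{\otimes p^m}\longmapsto\dlog f^{p^m}.$$
Taking for $f$ an adapted $p$-basis of $K/K_1$, we see from \eqref{edlog} that this isomorphism does not decrease $v$.

Combining the two, we get an isomorphism of $K$-lines
$$(K\otimes\omega_L)\otimes\omega_{K/K_1}^{\otimes(p-1)p^m}\simeq K\otimes\omega_{L'}$$
which does not decrease $v$. By Lemma \ref{ltower}, it sends local generators of the canonical sheaves to local generators over $U$. As $U$ is big, this proves the first formula. Applying the isomorphism to a local generator at the centre of $v$ gives the inequality.
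\hfill $\Box$ \\

Note that the isomorphism used here only depends on the fields. The equality
\begin{equation}\label{ecan}
\pi_n^*K_{Y_n}=(K_X-K_\F)+p^nK_\F
\end{equation}
therefore holds with compatible choices of canonical divisors on all the models that we will meet.

\section{Extremal rays and flips}

In this section $d=2$, or $d=3$ and $p>5$. We use the following results on $\QQ$-factorial projective klt pairs $(Y,\Theta)$ of dimension $d$. For surfaces see \cite{Ta}. For threefolds see \cite[Thm. 1.1]{Bi} and \cite[Thm. 1.1, 1.2, 1.3, 1.5]{BW}, which build on \cite{HX}.

\begin{enumerate}
\item[(M1)] Every $(K_Y+\Theta)$-negative extremal ray is spanned by a rational curve $C$ with $-(K_Y+\Theta)\cdot C\leq2d$. For $A$ ample, only finitely many extremal rays are $(K_Y+\Theta+A)$-negative.
\item[(M2)] A nef divisor $D$ is semi-ample if $D-(K_Y+\Theta)$ is nef and big.
\item[(M3)] Negative extremal rays can be contracted, and flips exist. Divisorial contractions and flips produce $\QQ$-factorial projective klt pairs.
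\item[(M4)] Suppose that $\Theta$ is big, $B\geq0$, $(Y,\Theta+B)$ is klt and $K_Y+\Theta+B$ is nef. Then there is a finite $(K_Y+\Theta)$-MMP with scaling of $B$.
\end{enumerate}

\begin{df}
A triple $(X,\F,\Delta)$ is \emph{admissible} if $X$ is projective and $\QQ$-factorial, $\F$ is an infinitesimal foliation, $(\F,\Delta)$ is log canonical, and there is a klt pair $(Y_m,\Theta_m)$ for some $m\geq0$.
\end{df}

The last condition holds with $m=0$ if $X$ is klt. We allow other values of $m$ to have a class which is stable under flips.

Let $L$ be a divisor on $X$, and let $H$ be an ample divisor with $L+H$ nef. Recall that an \emph{$L$-MMP with scaling of $H$} is a sequence $X=X_0\dashrightarrow X_1\dashrightarrow\cdots$ of the following kind. Let $L_j$ and $H_j$ be the transforms on $X_j$, and let $t_j\geq 0$ be the least number such that $L_j+t_jH_j$ is nef. The sequence stops if $t_j=0$. Otherwise one picks an extremal ray which is $L_j$-negative and $(L_j+t_jH_j)$-trivial. The sequence stops if this ray defines a Mori fibre space, and if not, $X_{j+1}$ is its divisorial contraction or its flip. The numbers $t_j$ are rational and non-increasing.

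\begin{thm}\label{tmmp}
Let $(X,\F,\Delta)$ be admissible of dimension $d$, with $d=2$, or $d=3$ and $p>5$. Put $L=K_\F+\Delta$.
\begin{enumerate}
\item Every $L$-negative extremal ray is spanned by a rational curve $C$ tangent to $\F$, with $-L\cdot C\leq2d$. For $A$ ample, only finitely many extremal rays are $(L+A)$-negative.
\item A nef divisor $D$ is semi-ample if $D-L$ is ample.
\item Every $L$-negative extremal ray can be contracted, and $L$-flips exist. Divisorial contractions and flips produce admissible triples.
\item Let $H$ be ample, with $L+H$ nef. There is an $L$-MMP with scaling of $H$ which is finite or satisfies $t_j\to0$. It is finite if $d=2$. It is finite and ends with a Mori fibre space if $L$ is not pseudo-effective.
\item For $A$ ample, the section ring of $L+A$ is finitely generated.
\end{enumerate}
\end{thm}

\textit{Proof.} Put $M=\pi_m^*(K_{Y_m}+\Theta_m)$ and $b_n=p^n-p^m$. Proposition \ref{pdisc} gives klt pairs $(Y_n,\Theta_n)$ with
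$$\pi_n^*(K_{Y_n}+\Theta_n)=M+b_nL.$$

(1) For $n$ large $b_nA-M$ is ample, so the finiteness follows from (M1). Let $R$ be an $L$-negative extremal ray, and write $M=\beta L$ on $R$. For $n$ large, $R$ is $(K_{Y_n}+\Theta_n)$-negative. The reduced preimage $C_n\subset X$ of the curve given by (M1) is rational, spans $R$, and satisfies
$$-(b_n+\beta)\,L\cdot C_n\leq2d\,\delta_n(C_n)\leq2d\,p^n.$$
The numbers $-L\cdot C_n$ are positive and have bounded denominators. Hence there is an $a$ such that, for all large $n$, we have $-L\cdot C_n\leq2d$ and $\delta_n(C_n)\geq p^{n-a}$.

Consider the morphisms $f:\PP^1\to X$ which are birational onto a curve $C$ spanning $R$ with $-L\cdot C\leq2d$. They have bounded degree, so they form a noetherian topological space. Let $Z_n$ be the subset where $\pi_nf$ factors through the $(n-a)$-th power of the Frobenius of $\PP^1$. It is closed, since factoring through a given finite flat morphism is a closed condition. It is the locus where $\delta_n\geq p^{n-a}$, so it is non-empty and contains $Z_{n+1}$. Any point of $\bigcap Z_n$ gives the required curve.

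(2) For $n$ large, $b_nD-(M+b_nL)$ is ample. We apply (M2) on $Y_n$.

(3) For $n$ large the ray is $(K_{Y_n}+\Theta_n)$-negative. We apply (M3) and normalize in $K$. After a birational step, the $n$-th quotient of the new model is $\QQ$-factorial and carries a klt pair. The numbers $A_{\F,\Delta}(v)$ do not decrease, by the negativity lemma \cite[Lem. 3.39]{KM}. So the new triple is admissible.

(4) Suppose that the MMP has been constructed up to $X_j$, and let $\tau\in(0,t_j)$ be rational. Choose $n$ such that $b_n\tau H-M$ is ample. By Bertini's theorem on a log resolution, we can find effective divisors $\Theta$ and $B$ on $Y_n$, with $\Theta$ big and $(Y_n,\Theta+B)$ klt, such that
$$\pi_n^*(K_{Y_n}+\Theta)\sim_\QQ b_n(L+\tau H),\qquad\pi_n^*B\sim_\QQ b_n(1-\tau)H.$$
The steps already made are steps of a $(K_{Y_n}+\Theta)$-MMP with scaling of $B$. So (M4) applies to the $n$-th quotient of $X_j$, with $B$ multiplied by $(t_j-\tau)/(1-\tau)$. It prolongs our MMP by finitely many steps, up to a Mori fibre space or a model on which $L+\tau H$ is nef. We repeat this with a sequence of numbers $\tau$ tending to $0$.

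On a surface every step lowers the Picard number. In general the divisors $L+t_jH$ are pseudo-effective. So if $L$ is not, the $t_j$ stay away from $0$, and the sequence ends with a Mori fibre space.

(5) Write $A=\tau H$, with $\tau$ small enough for $L+H$ to be nef. If $L+A$ is nef we use (2). If it is not pseudo-effective the ring is $k$. Otherwise the construction above gives a model with the same section ring, on whose $n$-th quotient $K+\Theta$ is nef and klt, with $\Theta$ big. It is then semi-ample by (M2).
\hfill $\Box$ \\

\begin{cor}\label{ccone}
Let $X$ be smooth and projective, of any dimension $d$ and in any characteristic $p>0$, and assume that $U=X$. Then Theorem \ref{tmmp}(1) holds for $L=K_\F$, with the bound $d+1$ in place of $2d$.
\end{cor}

\textit{Proof.} The $Y_n$ are smooth by Lemma \ref{ltower}. In the proof of (1) we can thus replace (M1) by Mori's cone theorem \cite[Thm. 1.24]{KM}.
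\hfill $\Box$

\begin{rmk}
\emph{It is essential that $U$ be big. Every $p$-closed foliation is tangent to a smooth morphism on some dense open subset, and so has an infinitesimal structure there. This applies to the examples of \cite{Be}, for which (1), (2) and (4) fail.}
\end{rmk}

\section{Simple singularities}

From now on $X$ is a smooth projective threefold, and $r\in\{1,2\}$. The next definition is modelled on the logarithmic simple singularities of complex foliations \cite{Ca}, with $p$-adic exponents in place of complex ones.

\begin{df}\label{dsimple}
The infinitesimal foliation $\F$ has \emph{simple singularities} if at each closed point $x$ there are formal coordinates $x_1,x_2,x_3$, an integer $s\in\{1,2,3\}$ and a vector $\lambda\in(\ZZ_p^\times)^s\times 0\subset\ZZ_p^3$ with the following properties. Put $V=\ZZ_p\lambda$ if $r=1$, and $V=\lambda^\perp$ if $r=2$.
\begin{enumerate}
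\item For all $n$, the ring $\hO_{Y_n,x}$ consists of the power series in the monomials $x^\mu$ such that $\langle\mu,V\rangle\subset p^n\ZZ_p$.
\item If $s\geq2$, then $V$ contains no non-zero vector of $\NN^s\times0$.
\end{enumerate}
\end{df}

The case $s=1$ is the regular situation of Lemma \ref{ltower}. For $s\geq 2$ and $r=1$, the leaves are the orbits of a formal torus with weights $\lambda$. For $r=2$ they are the level sets of $\prod x_i^{\lambda_i}$. Condition (2) is the usual non-resonance condition.

A semi-stable fibration over a curve is an example, with all $\lambda_i=1$. So is the foliation given by a smooth formal subgroup of an abelian threefold, or by the stratification of a projective bundle, and these need not have algebraic leaves.

The sheaf $\OO(K_\F)$ is formally generated by a monomial times a wedge product of forms $\dlog x_i$. The inequality \eqref{edlog} remains valid after completion, since $\OO_{X,x}\to\hO_{X,x}$ is regular and preserves $p$-bases. So $\F$ is log canonical, and $(X,\F,0)$ is admissible. \\

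Let $\Sigma$ be the set of points with $s\geq2$. The toric description shows that it is the singular locus of $Y_n$ for every $n\geq1$. It consists of finitely many points with $s=3$, and of a smooth locally closed curve along which $s=2$. We fix a finite set $P\subset\Sigma$ made of the points with $s=3$, and of one point with $s=2$ on each irreducible curve of $\Sigma$. We also fix coordinates at the points of $P$.

Let $x\in\Sigma$. A vector $u\in\RR^s_{\geq0}$ defines the \emph{monomial valuation} of $\hO_{X,x}$ which gives the weight $u_i$ to $x_i$ for $i\leq s$, and the weight $0$ to $x_3$ if $s=2$. We denote its restriction to $K$ again by $u$, and we put $|u|=\sum u_i$. This restriction can be trivial when some $u_i$ vanishes, because the coordinate planes need not be algebraic.

If $\mathfrak a\neq0$ is an ideal sheaf on $X$, then $u\mapsto u(\mathfrak a)$ is the minimum of finitely many linear forms with coefficients in $\NN$. A $\QQ$-Cartier divisor $D$ on a projective model over $X$ is a rational combination of divisors of such ideals. So $u\mapsto u(D)$ is continuous and piecewise linear.

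The completion of $Y_n$ at $x$ is the product of a toric germ of dimension $s$ by a smooth germ. Let $\partial_n$ be the boundary of the toric factor. As the $\lambda_i$ are units, the divisors $\{x_i=0\}$, $i\leq s$, have ramification index one over $Y_n$. Hence $\pi_n^*\partial_n=\mathrm{div}(x_1\cdots x_s)$.

Let $v$ be a divisorial valuation whose centre contains $x$. It extends to $\hO_{X,x}$ with the same value groups and log discrepancies, and we have
\begin{equation}\label{etoric}
A_{Y_n}(v)=A_{Y_n,\partial_n}(v)+v(x_1)+\dots+v(x_s).
\end{equation}
The pair $(Y_n,\partial_n)$ is log canonical, $K_{Y_n}+\partial_n$ is Cartier, and $A_{Y_n,\partial_n}(v)=0$ exactly when $v$ is monomial.

We say that a divisorial valuation $v$ of $K$ has \emph{level $n$} if $v(K_n^\times)=p^n\ZZ$. It then takes integer values on $K^\times$, and $A_{Y_n}(v)/p^n$ is the log discrepancy of the corresponding prime divisor over $Y_n$.

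\begin{lem}\label{lsmall}
Let $c>0$. For $n$ large, every valuation $v$ of level $n$ with $A_{Y_n}(v)\leq p^n+c$ is of one of the following two types:
\begin{enumerate}
\item an integer multiple of $\ord_E$, for a prime divisor $E\subset X$;
\item a monomial valuation $u$ at a point of $P$, with positive integer weights.
\end{enumerate}
In the second case $|u|$ is bounded below by a quantity which tends to infinity with $n$.
\end{lem}

\textit{Proof.} For $x\in\Sigma$, let $\nu_n(x)$ be the least value of $|u|$ over the vectors $u\in\ZZ^s_{>0}$ which lie in $V+p^n\ZZ_p^3$. By non-resonance, $\nu_n(x)\to\infty$. If $s=2$, then $\nu_n(x)/p^n$ is the minimal log discrepancy of $Y_n$ at the generic point of the curve of $\Sigma$ through $x$. So it can be computed at a point of $P$, and the convergence is uniform in $x\in\Sigma$.

Assume that the centre of $v$ has codimension at least two. It lies in $\Sigma$, since otherwise $A_{Y_n}(v)\geq2p^n$. If the centre is a point, call it $x$. If it is a curve, let $x$ be its point with $s=2$ in $P$. The vector $u=(v(x_1),\dots,v(x_s))$ has positive integer entries. It lies in $V+p^n\ZZ_p^3$, because $v$ takes values in $p^n\ZZ$ on the monomials of $\hO_{Y_n,x}$. So $|u|\geq\nu_n(x)>c$ for $n$ large.

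By \eqref{etoric} we get $A_{Y_n,\partial_n}(v)<p^n$. This number lies in $p^n\NN$, so it is zero and $v$ is monomial. In particular the centre is not a point with $s=2$, and therefore $x\in P$.
\hfill $\Box$

\section{Termination}

\begin{thm}\label{tmin}
Let $X$ be a smooth projective threefold in characteristic $p>5$, and let $\F$ be an infinitesimal foliation of rank one or two with simple singularities. There is a finite sequence of $K_\F$-negative divisorial contractions and flips $(X,\F)\dashrightarrow(X',\F')$, with $(X',\F',0)$ admissible, such that:
\begin{enumerate}
\item if $K_\F$ is pseudo-effective, then $K_{\F'}$ is nef;
\item otherwise $X'$ is a $K_{\F'}$-Mori fibre space, whose ray is spanned by a rational curve tangent to $\F'$.
\end{enumerate}
\end{thm}

The proof occupies this section. Choose a very ample prime divisor $H$ which avoids $P$ and such that $K_\F+H$ is nef. Consider the MMP of Theorem \ref{tmmp}(4). We have to show that it is finite, so we assume that it is infinite. Then $t_j\to0$, and there is a $j_0$ such that all the steps after $X_{j_0}$ are flips.

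\subsection{The valuation attached to a flipped curve}

Let $\F_j$ be the foliation on $X_j$, and $Y_{n,j}$ its $n$-th quotient. After pulling back to a common resolution we put
$$D_j=K_\F-K_{\F_j},\qquad G_j=H_j-H,\qquad E_j=(K_X-K_{X_j})-D_j.$$
These divisors are exceptional over $X_j$. By \eqref{ecan},
\begin{equation}\label{echange}
A_{Y_{n,j}}(v)=A_{Y_n}(v)+v(E_j)+p^nv(D_j).
\end{equation}
The step starting from $X_j$ is $K_{\F_j}$-negative and $(K_{\F_j}+t_jH_j)$-trivial. The negativity lemma gives
\begin{equation}\label{ewall}
D_{j+1}-D_j=t_j(G_{j+1}-G_j)\geq0.
\end{equation}
For a flip, it also shows that the support of this divisor contains the whole preimage of the flipped locus \cite[Lem. 3.38, 3.39]{KM}. In particular $D_j\geq0$ and $G_j\geq0$. For fixed $j$ and large $n$, the first $j$ steps are $K_{Y_n}$-negative, so $Y_{n,j}$ is klt.

\begin{df}
A \emph{flag} consists of a point $x\in P$, one of the coordinates $x_1,\dots,x_s$, which we call $x_1$ after renumbering, and a primitive vector $w\in\ZZ_{>0}^{s-1}$. It is \emph{centred} on a curve $C\subset X_j$ if the monomial valuations $(h,w)$ have centre $C$ on $X_j$ for all large $h$, and $e_1=(1,0)$ has a centre of codimension at most one on $X_j$.
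\end{df}

One should think of $w$ as a valuation on the formal invariant surface $\{x_1=0\}$. Suppose that a flag is centred on a curve of $X_j$ with $j\geq j_0$. All the maps $X_j\dashrightarrow X_l$ are isomorphisms at the centre of $e_1$, so $e_1(D_l)=e_1(G_l)=0$ for all $l$. By piecewise linearity, for every $w'\in\RR_{>0}^{s-1}$ the numbers $(h,w')(D_l)$ and $(h,w')(G_l)$ do not depend on $h$ for $h$ large. We denote them by $w'(D_l)$ and $w'(G_l)$.

\begin{prop}\label{pflag}
Let $j>j_0$, and let $C\subset X_j$ be a curve in the flipped locus of $X_{j-1}\dashrightarrow X_j$. Then one of the following holds.
\begin{enumerate}
\item There is a prime divisor $E\subset X$ with centre $C$ on $X_j$, such that $\ord_E(D_j)=1/m$ for a positive integer $m$.
\item There is a flag centred on $C$.
\end{enumerate}
\end{prop}

\textit{Proof.} Let $\eta$ be the generic point of $C$. Over $\eta$, the support of $D_j$ is the whole fibre and contains the support of $E_j$. So there is a constant $c$ such that every valuation $v$ with centre $C$ satisfies
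$$v(D_j)>0,\qquad|v(E_j)|\leq c\,v(D_j).$$

For each $n$ we choose a valuation $v_n$ of level $n$ with centre $C$, using the two-dimensional local ring $\OO_{Y_{n,j},\eta}$. If this ring is singular, we take a curve of its minimal resolution, and then $A_{Y_{n,j}}(v_n)\leq p^n$. If it is regular, we blow up its closed point, and then $A_{Y_{n,j}}(v_n)=2p^n$. Since $A_{Y_n}(v_n)>0$, formula \eqref{echange} shows that $v_n(D_j)\leq3$ and $|v_n(E_j)|\leq3c$ for $n$ large.

In the regular case $v_n(D_j)$ is an integer. Indeed $p^nK_{\F_j}$ is the pull-back of a Weil divisor of $Y_{n,j}$, which is Cartier at $\eta$, so $v_n(K_{\F_j})\in\ZZ$. Also $v_n(K_\F)\in\ZZ$, because $X$ is smooth. Hence $v_n(D_j)\geq1$ in this case. In both cases \eqref{echange} now gives
$$A_{Y_n}(v_n)\leq p^n+3c,$$
and Lemma \ref{lsmall} applies.

Suppose that for some arbitrarily large $n$ we have $v_n=m\ord_E$, with $E\subset X$. Then $A_{Y_n}(v_n)=p^n<A_{Y_{n,j}}(v_n)$, so we are in the regular case. Formula \eqref{echange} reads $p^n=v_n(E_j)+p^nv_n(D_j)$. This forces the integer $v_n(D_j)$ to be $1$, and (1) holds.

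Otherwise there are a point $x\in P$ and infinitely many vectors $u\in\ZZ^s_{>0}$ which have centre $C$ and satisfy $u(D_j)\leq3$. Write the map $X\dashrightarrow X_j\subset\PP^N$ near $x$ as $(f_0:\dots:f_N)$, where the $f_i\in\OO_{X,x}$ have no common factor. The centre of $u$ on $X_j$ is defined by the homogeneous polynomials $Q$ such that
\begin{equation}\label{ecentre}
u(Q(f))>\deg Q\cdot\min_iu(f_i).
\end{equation}
For positive $u$, this condition only depends on which $f_i$ attain the minimum, and on their initial forms. Subdivide $\RR_{\geq0}^s$ into finitely many rational polyhedral cones, so that $u(D_j)$ is linear on each cone, and these data are constant on the positive vectors of each relative interior.

Some cone $\sigma$ contains infinitely many of our vectors in its relative interior $\sigma^\circ$. All the elements of $\sigma^\circ$ then have centre $C$. The linear form $u(D_j)$ is non-negative on $\sigma$ and bounded on an unbounded subset, so it vanishes on an edge $\RR_{\geq0}\rho$ of $\sigma$. The centre of $\rho$ on $X_j$ contains $C$, because \eqref{ecentre} is an open condition on $u$. It is not equal to $C$, because $\rho(D_j)=0$. So it has codimension at most one, and the same is true of the centre of $\rho$ on $X$.

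It follows that $\rho$ has a zero entry, since otherwise its centre on $X$ would lie in $\Sigma$. It also follows that $\rho(f_i)=0$ for some $i$. Suppose that $s=3$ and that $\rho$ has a single zero entry, say the third one. For $u\in\sigma^\circ$ close to $\rho$, the initial forms of minimal weight are then scalar multiples of one power of $x_3$. The centre of $u$ is a closed point, which is a contradiction.

So $\rho$ is a multiple of a basis vector, say of $e_1$. Take an integral vector $(h_0,bw)\in\sigma^\circ$ with $w$ primitive. Then $(h,w)\in\sigma^\circ$ for all $h\geq h_0/b$, and $w$ is the required flag.
\hfill $\Box$

\subsection{Adjunction}

We need the following fact (see \cite[3.35, Thm. 3.36]{Ko} and \cite[Thm. 5.1]{Ta}). Let $T$ be the spectrum of a complete two-dimensional klt local ring, and let $B\subset T$ be a prime divisor. The different of $(T,B)$ on the normalization of $B$ has a non-negative coefficient. If this coefficient is less than $1$, then $(T,B)$ is plt and the coefficient is $1-1/m$, where $m$ is a positive integer which kills the class group of $T$.

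\begin{prop}\label{padj}
Let $C\subset X_j$ be as in Proposition \ref{pflag}, and let $w$ be a flag centred on $C$. Then there is a positive integer $m$ such that
$$w(D_j)=\frac1m,\qquad w(G_j)\in\frac1m\NN.$$
\end{prop}

\textit{Proof.} Let $u=(h,w)$ for a positive integer $h$, and consider the weighted blow-up of $\Spec\hO_{X,x}$ with weights $u$. Its exceptional divisor meets the strict transform of $\{x_1=0\}$ along a curve. At the generic point of this curve the blow-up is regular and the two divisors are transverse, because $(e_1,u)$ is part of a basis of $\ZZ^s$. Passing from $h$ to $h+1$ amounts to blowing up this generic point.

\begin{lem}\label{lalg}
Up to completion and a regular base change, this configuration comes from a model $X^\flat$ of $K$, a regular point $\zeta\in X^\flat$ of codimension two, a prime divisor $E^\flat\ni\zeta$ with $\ord_{E^\flat}=u$, and a regular curve $S\subset\Spec\hO_{X^\flat,\zeta}$ transverse to $E^\flat$.
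\end{lem}

\textit{Proof of the lemma.} If $s=3$, we blow up an ideal which contains a power of the maximal ideal. It is extended from $\OO_{X,x}$, and the completed local rings over $x$ are the same before and after the extension.

If $s=2$, then $w=1$. We reach $u$ by $h$ ordinary blow-ups, starting with the algebraic curve $\{x_1=x_2=0\}$. We claim that each of the following centres is also algebraic. The centre corresponds to a cone $\langle e_1,(i,1)\rangle$. The lattice of cocharacters of $Y_n$ contains $\ZZ^2$ with index $p^n$. In this lattice $e_1$ is primitive, and the divisibility of $(i,1)$ is bounded in terms of $i$ alone, by non-resonance. So the cone is singular for $n$ large. The centre is therefore a branch of the singular locus of the $n$-th quotient of an algebraic model, and the claim follows by induction.

From the second blow-up on, this singular locus has only one point on the exceptional line outside the previous exceptional divisor. So the residue field of the centres no longer changes. The infinite sequence of centres thus defines a regular formal curve $S$, whose base change is the strict transform of $\{x_1=0\}$.
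\hfill $\Box$ \\

Repeated blow-ups along $S$ separate it from any other given curve. So we can fix $h$ large enough that $X^\flat\dashrightarrow X_j$ is a morphism at $\zeta$, that $E^\flat$ is the only divisor through $\zeta$ which it contracts, and that $u$ and $w$ agree on $D_j$ and $G_j$. The image of $\zeta$ is the generic point $\eta$ of $C$, because $(h+1,w)$ has centre $C$. The curve $S$ is not contracted, because the centre of $e_1$ is larger than $C$. Hence $S$ is the normalization of a prime divisor $B$ of $T=\Spec\hO_{X_j,\eta}$.

Let $T_n$, $B_n$, $S_n$ and $E_n^\flat$ be the corresponding objects on the $n$-th quotients, with $n$ large. Then $T_n$ is klt, and $B_n$ pulls back to $B$, since $\{x_1=0\}$ has ramification index one. Near the image of $\zeta$, the pull-back of $K_{T_n}+B_n$ to the $n$-th quotient $Y^\flat_n$ of $X^\flat$ has the form
$$K_{Y^\flat_n}+S_n+E_n^\flat-\alpha_nE_n^\flat.$$
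The divisor $\alpha_nE_n^\flat$ pulls back to $A_{T_n,B_n}(u)\,E^\flat$ on $X^\flat$. By \eqref{etoric} and \eqref{echange},
$$A_{T_n,B_n}(u)=p^nw(D_j)+c,\qquad\text{where }c=|u|+u(E_j)-u(B).$$
The point is that $c$ does not depend on $n$.

After a regular base change the pair $(Y_n^\flat,S_n+E_n^\flat)$ is toric. So $S_n$ is regular, and the different of this pair on $S_n$ is the reduced closed point. Let $q_n$ be the ramification index of $S\to S_n$ at the closed point. It divides $p^n$. As $E^\flat$ is transverse to $S$, the coefficient $\theta_n$ of the different of $(T_n,B_n)$ is given by
$$1-\theta_n=\frac{p^nw(D_j)+c}{q_n}.$$

We have $w(D_j)>0$ and $\theta_n\geq0$, so the integers $p^n/q_n$ are bounded. We pass to a subsequence on which they are equal to a constant $b$. For $n$ large $\theta_n<1$, so $1-\theta_n=1/m_n$, where $m_n$ kills the class group of $T_n$. The numbers $1/m_n$ tend to $b\,w(D_j)>0$, so $m_n$ is eventually equal to a constant $m'$. This gives $w(D_j)=1/m$, with $m=bm'$.

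Finally, $p^nH_j$ is the pull-back of a Weil divisor of $T_n$. So $m'p^nH_j$ has a local equation on $T$ which comes from $T_n$. As $H$ avoids $x$, this equation does not vanish on $S$, and its order on $S$ is $m'p^nw(G_j)$. This order is a multiple of $q_n$, which means that $m\,w(G_j)\in\NN$.
\hfill $\Box$

\subsection{End of the proof}

For each $j\geq j_0$, choose a curve in the flipped locus of $X_j\dashrightarrow X_{j+1}$, and apply Proposition \ref{pflag} to it.

The first case occurs finitely many times. Indeed, the divisor $E$ is one of the finitely many divisors contracted by $X\dashrightarrow X_{j_0}$. Each time a given $E$ occurs, $\ord_E(D_{j+1})$ is strictly larger than $\ord_E(D_j)$ and has the form $1/m$. There is no infinite strictly increasing sequence of such numbers.

So there is an infinite set $J$ of indices $j$ for which we have a flag $w_j$ centred on a flipped curve of $X_{j+1}$. After shrinking $J$, all these flags have the same point $x$ and the same coordinate $x_1$. We can also assume that each entry of $w_j$ is either constant or strictly increasing with $j\in J$.

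For $t>0$ rational and $w\in\RR_{>0}^{s-1}$, we put
$$\varphi_t(w)=\max_l\ w(D_l-tG_l).$$

\begin{lem}\label{lconc}
The maximum exists. The function $\varphi_t$ is concave, and non-decreasing in each entry of $w$.
\end{lem}

\textit{Proof of the lemma.} Put $N_l=D_l-tG_l$. By \eqref{ewall},
$$N_{l+1}-N_l=(t_l-t)(G_{l+1}-G_l).$$
Let $l$ be the first index with $t_l\leq t$. Then $N_l$ is the largest of these divisors, and in particular $N_l\geq N_0=0$. The divisor $K_{\F_l}+tH_l$ is nef, and its pull-back is $K_\F+tH-N_l$. So $-N_l$ is nef over $X$.

On a projective resolution, choose an effective divisor $F$ such that $-F$ is ample over $X$. For rational $\varepsilon>0$, a multiple of $N_l+\varepsilon F$ is the divisor of an ideal sheaf of $X$. Hence $u\mapsto u(N_l+\varepsilon F)$ is concave and non-decreasing. We let $\varepsilon\to0$, then put $u=(h,w)$ and let $h\to\infty$.
\hfill $\Box$ \\

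For $j\in J$, put $f_j(t)=\varphi_t(w_j)$. By Proposition \ref{padj} there are integers $m_j\geq1$ and $g_j\geq0$ such that
$$\ell_j(t):=w_j(D_{j+1}-tG_{j+1})=\frac{1-g_jt}{m_j}.$$
We have
\begin{equation}\label{eline}
f_j\geq\ell_j,\qquad f_j(t_j)=\ell_j(t_j),\qquad f_j(t)>\ell_j(t)\ \text{ for }t>t_j.
\end{equation}
The first two statements follow from the proof of the lemma. For the third one, note that $w_j(G_{j+1}-G_j)>0$, since $w_j$ is centred on a flipped curve. Therefore $w_j(D_j-tG_j)>\ell_j(t)$ for $t>t_j$.

Let $i<j$ be in $J$. By monotonicity,
$$\frac{1-g_it_j}{m_i}\leq f_i(t_j)\leq f_j(t_j)=\frac{1-g_jt_j}{m_j}.$$
Fix $i$ and let $j\to\infty$. As $t_j\to0$, the $m_j$ are bounded, and after shrinking $J$ they are constant. The same inequality then gives $g_j\leq g_i$, so after shrinking $J$ again the $g_j$ are constant too. All the $\ell_j$ are now equal to one affine function $\ell$.

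Choose $i<j<l$ in $J$ with $t_l<t_j$. For $\varepsilon>0$ small we have $w_j\geq(1-\varepsilon)w_i+\varepsilon w_l$ in each entry. Lemma \ref{lconc} and \eqref{eline} give
$$\ell(t_j)=f_j(t_j)\geq(1-\varepsilon)f_i(t_j)+\varepsilon f_l(t_j)>\ell(t_j).$$
This contradiction shows that the MMP is finite. Its steps preserve and reflect the pseudo-effectivity of $K_\F$, so it ends with a nef canonical class or with a Mori fibre space, as stated. The tangent rational curve is given by Theorem \ref{tmmp}(1). This proves Theorem \ref{tmin}.
\hfill $\Box$

\section{Towards minimal models in general}

The results of \S 1 hold in every dimension and characteristic. The proof of Theorem \ref{tmmp} only uses (M1)--(M4) and log resolutions. So, apart from the finiteness statement for surfaces, this theorem extends to any dimension and characteristic in which these classical statements are available.

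Theorem \ref{tmin} is of a different nature. The intermediate models $X_j$ can be singular, and we need no local description of their foliations. Simplicity is only used on the first model, to place all the valuations of small log discrepancy on all the $Y_n$ inside finitely many polyhedral cones (Lemma \ref{lsmall}), and to compute on these cones. We do not know a substitute for this in the log canonical case. Nor do we know an analogue of Cano's reduction theorem \cite{Ca} for infinitesimal foliations. So the following remains open.

\begin{quest}
Let $(X,\F,\Delta)$ be an admissible triple of dimension three, with $p>5$ and $K_\F+\Delta$ pseudo-effective. Is the MMP of Theorem \ref{tmmp}(4) always finite?
\end{quest}

\end{document}
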